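\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Concavity of the torsion function for subordinate Laplacians]
{Classification of the Subordinate Laplacians with Sharply Concave Torsion Function in Bounded Convex Domains}
\author{Claude}
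\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $\phi$ be a Bernstein function with $\phi(\lambda)\sim\lambda^{\alpha/2}$ at infinity, and let $u_D$ solve $\phi(-\Delta)u=1$ in a bounded convex domain $D$ with zero exterior data. For $0<\alpha<2$ we determine all $\phi$ for which $u_D^{1/\alpha}$ is concave on every such domain in every dimension, and we show that its Hessian is then negative definite. The class consists of stable operators with an explicitly described killing, and contains $(m^2-\Delta)^{\alpha/2}$. Without killing, and for $0<\alpha\le2$, the property characterizes $(-\Delta)^{\alpha/2}$ in each dimension $N\ge3$. We also show that the torsion function of $-\Delta+(-\Delta)^s$, $s<1/2$, can have nonconvex superlevel sets in a convex domain. Sufficiency follows from a logarithmic representation of the operator on powers of concave functions. Necessity follows from first-order asymptotics at the vertex of a thin cone.
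\end{abstract}

\maketitle

\section{Introduction}

For a bounded open set $D\subset\R^n$, we study the torsion problem
\begin{equation}\label{eq:torsion}
 \begin{cases}
 \phi(-\Delta)u=1&\text{in }D,\\
 u=0&\text{in }D^c,
 \end{cases}
 \qquad
 \phi(\lambda)=\kappa+\mathfrak b\lambda+\int_0^\infty(1-e^{-\lambda t})\,\mu(\mathrm dt).
\end{equation}
Here $\phi$ is a Bernstein function: $\kappa,\mathfrak b\ge0$ and $\int\min\{1,t\}\,\mu(\mathrm dt)<\infty$; see \cite{SSV}. The solution $u_D$ is the mean lifetime in $D$ of a subordinate Brownian motion killed at rate $\kappa=\phi(0)$. We assume throughout that the operator has order $\alpha\in(0,2]$, in the sense that
\begin{equation}\label{eq:order}
 \lim_{\lambda\to\infty}\lambda^{-\alpha/2}\phi(\lambda)=1.
\end{equation}
This covers the fractional, relativistic and Bessel operators, sums of fractional Laplacians, and mixed local--nonlocal operators. For $\alpha<2$, the pure power $\lambda^{\alpha/2}$ corresponds to $\kappa=\mathfrak b=0$ and
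\[
 \mu_\alpha(\mathrm dt)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\,t^{-1-\alpha/2}\dd t.
\]
We ask for which $\phi$ the convexity of $D$ forces concavity of $u_D^{1/\alpha}$.

For the Laplacian, concavity of $u_D^{1/2}$ goes back to Makar-Limanov \cite{MakarLimanov} in the plane and to Borell \cite{Borell} and Kennington \cite{Kennington} in general. The first nonlocal result is due to Kulczycki \cite{Kulczycki}, who treated $(-\Delta)^{1/2}$ in the plane and conjectured the corresponding statements in all dimensions and orders. Li and Shi \cite{LiShi} proved $D^2u_D<0$ for $(-\Delta)^{1/2}$ in every dimension, using the inertia of the Hessian of the harmonic extension. Liu, Shi and Zhang \cite{LSZ} then proved $D^2(u_D^{1/\alpha})<0$ for $(-\Delta)^{\alpha/2}$ and all $0<\alpha<2$. They also showed that the power $1/\alpha$ cannot be increased. Since small domains only see the limit \eqref{eq:order}, no larger power is possible for any $\phi$ of order $\alpha$.

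All of these results concern pure powers, and the proof in \cite{LSZ} starts from the commutation of the operator with dilations. This leaves open whether the concavity is a general feature of isotropic operators of order $\alpha$ or an effect of scale invariance. The following theorem answers this question.

\begin{theorem}\label{thm:main}
Let $0<\alpha<2$, and let $\phi$ be a Bernstein function satisfying \eqref{eq:order}. The following statements are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em]
\item For every $n\ge1$ and every bounded convex domain $D\subset\R^n$, the function $u_D^{1/\alpha}$ is concave in $D$.
\item For every such $n$ and $D$, one has $u_D\in C^\infty(D)$, and $D^2(u_D^{1/\alpha})$ is negative definite at every point of $D$.
\item There is a function $\eta:(0,\infty)\to[0,1]$ such that $\mu=\eta\,\mu_\alpha$,
\begin{equation}\label{eq:condition}
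 t\longmapsto\sqrt t\,\Bigl(\frac1{\eta(t)}-1\Bigr)\in[0,\infty]
 \ \text{ is nondecreasing},
 \qquad
 \kappa\ge\int_0^\infty(1-\eta)\dd\mu_\alpha .
\end{equation}
\end{enumerate}
\end{theorem}

In probabilistic terms, (c) describes a stable subordinator that is killed with probability $1-\eta(t)$ at each jump of size $t$, and possibly also at a constant rate. The monotonicity condition holds for every nonincreasing $\eta$. The choice $\eta(t)=e^{-m^2t}$, $\kappa=m^\alpha$ gives the Bessel operator $(m^2-\Delta)^{\alpha/2}$. The choice $\eta\equiv1$, $\kappa=0$ gives the concavity theorem of \cite{LSZ}, of which we obtain a different proof.

When there is no killing, a single dimension suffices and the endpoint $\alpha=2$ can be included. The result is a converse to the theorems quoted above.

\begin{theorem}\label{thm:rigidity}
Let $0<\alpha\le2$ and $N\ge3$, and let $\phi$ be a Bernstein function satisfying \eqref{eq:order} and $\phi(0)=0$. Then $u_D^{1/\alpha}$ is concave in every bounded convex domain $D\subset\R^N$ if and only if $\phi(\lambda)=\lambda^{\alpha/2}$.
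\end{theorem}

Thus, among subordinate Brownian motions of order one, concavity of the mean exit time singles out the Cauchy process. Among those of order two, concavity of its square root singles out Brownian motion.

Even the convexity of the superlevel sets can be lost. The L\'evy density of $\phi(-\Delta)$ in $\R^n$ is $j_n(|z|)$, where
\begin{equation}\label{eq:levy}
 j_n(r)=\int_0^\infty(4\pi t)^{-n/2}e^{-r^2/(4t)}\,\mu(\mathrm dt).
\end{equation}
For the pure power, $j_n(r)=c_{n,\alpha}r^{-n-\alpha}$. We put $c_{n,2}=0$.

\begin{theorem}\label{thm:level}
Let $0<\alpha\le2$ and $n\ge2$, let $\phi$ satisfy \eqref{eq:order}, and let $f:[0,\infty)\to(0,\infty)$ be continuous. Suppose that $r\mapsto r^{n-1+\alpha}j_n(r)f(r)$ is not nonincreasing on $(0,\infty)$. Then there is a bounded convex domain $\Omega\subset\R^{n+1}\cap\{x_1>0\}$ such that the solution of $\phi(-\Delta)u=f(x_1)$ in $\Omega$, $u=0$ in $\Omega^c$, has a nonconvex superlevel set.
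\end{theorem}

\begin{corollary}\label{cor:level}
In every dimension $N\ge3$, each of the following problems has a solution with a nonconvex superlevel set on some bounded convex domain.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item The torsion problem for $(-\Delta)^{\alpha/2}+(-\Delta)^{\alpha'/2}$, when $0<\alpha'<\alpha-1$ and $\alpha\le2$. This includes $-\Delta+(-\Delta)^s$ for $0<s<1/2$.
\item The problem $(-\Delta)^{\alpha/2}u=F$ with $F>0$ and $F^q$ affine, when $0<\alpha<2$ and $0<q<1$.
\end{enumerate}
\end{corollary}

It is proved in \cite[Theorem~1.2]{LSZ} that $u^{q/(1+\alpha q)}$ is concave whenever $F^q$ is concave and $q\ge1$. It is also shown there that log-concavity can fail for sufficiently small $q$. By (ii), $q=1$ is the exact threshold when $N\ge3$, already for convexity of the superlevel sets.

The classification concerns the critical power $1/\alpha$. We do not decide which smaller powers are concave when (c) fails. In particular, convexity of the superlevel sets remains open for the relativistic operator and for $-\Delta+(-\Delta)^s$ with $s\ge1/2$. The negative results are not proved in the plane.

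We describe the proof. Write the L\'evy density as $c_{n,\alpha}h(r)r^{-n-\alpha}$, and let $E$ solve $rE'=hE$. Both directions reduce to the concavity of $E$. For sufficiency, let $V$ be concave and parametrize each ray from $x$ by the slope $k=V(x+r\theta)/r$. The inverse function $r=R(x,\theta,k)$ is concave in $x$. Up to a killing term, $-\phi(-\Delta)V^\alpha(x)$ is a positive superposition of the quantities
\[
 \log\frac{k\,E(R(x,\theta,k))}{V(x)}.
\]
Since $(a,b)\mapsto a\log(b/a)$ is concave, the envelope method of Alvarez, Lasry and Lions \cite{ALL} applies. For $h\equiv1$, the second derivative of this representation is closely related to the weighted identity in \cite[Theorem~3.2]{LSZ}. The chord argument that we use to exclude null directions is taken from \cite[Theorem~4.2]{LSZ}.

For necessity, concavity in $\R^{n+1}$ implies joint concavity in the point and the size of a domain in $\R^n$. We apply this to a thin cone of length $L$. Near the vertex, the solution depends on $L$ only through single long jumps, to first order in the aperture. Comparing this dependence with the rate of decay at the vertex forces $E$ to be concave. Thin cones were used in \cite{Kulczycki} to bound the concavity exponent. For the stable process, the first-order correction to the decay rate was found by Bogdan, Siudeja and St\'os \cite{BSS}; we derive the estimates we need directly.

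Section~2 collects exit-time estimates and the passage to lower dimension. Section~3 restates \eqref{eq:condition} in terms of the L\'evy densities. Sections~4 and~5 prove concavity and nondegeneracy of the Hessian. Section~6 contains the cone asymptotics. Section~7 completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:rigidity}, and Section~8 treats superlevel sets.

\section{Probabilistic formulation and exit-time estimates}

\subsection{Solutions and elementary bounds}

Put $\psi=\phi-\kappa$. Let $X$ be the L\'evy process in $\R^n$ with characteristic exponent $\psi(|\xi|^2)$, let $\cA=-\psi(-\Delta)$ be its generator, and let $\tau_D$ be its exit time from $D$. For bounded continuous $f$, set
\begin{equation}\label{eq:green}
 u_D^f(x)=\EE_x\int_0^{\tau_D}e^{-\kappa t}f(X_t)\dd t,
 \qquad u_D=u_D^1.
\end{equation}
We write $U_D$ for the torsion function of the pure power $\lambda^{\alpha/2}$.

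We recall some standard facts; see \cite{FOT,Chung}. By \eqref{eq:order}, the process has bounded transition densities, and $u_D^f$ is continuous in $D$ when $D$ is bounded. It is the weak solution in $H_0^{\alpha/2}(D)$, the closure of $C_c^\infty(D)$ in $H^{\alpha/2}(\R^n)$. With $\cE_\phi(w)=\int\phi(|\xi|^2)|\widehat w|^2\dd\xi$,
\begin{equation}\label{eq:variational}
 \int_Du_D\dd x=\cE_\phi(u_D)=\max_{w\in H_0^{\alpha/2}(D)}\Bigl(2\int_Dw\dd x-\cE_\phi(w)\Bigr).
\end{equation}
The Markov property gives
\begin{equation}\label{eq:second-moment}
 \EE_x\tau_D^2\le2\,\EE_x\tau_D\,\sup_y\EE_y\tau_D.
\end{equation}
Finally, the function $x\mapsto s^{-\alpha}u_{sD}(sx)$ is the torsion function of $D$ for
\begin{equation}\label{eq:rescaled}
 \phi_s(\lambda)=s^\alpha\phi(\lambda/s^2),
 \qquad\text{and}\qquad
 \phi_s(\lambda)\to\lambda^{\alpha/2}\quad(\lambda\ge0,\ s\downarrow0).
\end{equation}

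The next two bounds are of a type that goes back to Pruitt \cite{Pruitt}.

\begin{lemma}\label{lem:exit}
Let $D$ be open and contained in a slab $\{|x\cdot e-a|<w\}$ with $|e|=1$. Then
\begin{equation}\label{eq:slab}
 \EE_x\tau_D\le\frac4{\psi(w^{-2})}.
\end{equation}
There is an absolute constant $C$ such that, for $R>0$ and $x\in D$ with $x_1\le R/2$,
\begin{equation}\label{eq:reach}
 \PP_x(X_{\tau_D}\cdot e_1\ge R)\le C\psi(R^{-2})\,\EE_x\tau_D.
\end{equation}
\end{lemma}

\begin{proof}
The function $g(x)=\cos((x\cdot e-a)/w)$ satisfies $\cA g=-\psi(w^{-2})g$, and $g>1/2$ in the slab. Dynkin's formula gives \eqref{eq:slab}.

Next take $g(x)=\chi(x_1/R)$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/2]$, and equals $1$ on $[1,\infty)$. Then $|e^{t\Delta}g-g|\le C\min\{1,tR^{-2}\}$. Hence
\[
 |\cA g|=\Bigl|\mathfrak b\Delta g+\int_0^\infty(e^{t\Delta}g-g)\,\mu(\mathrm dt)\Bigr|\le C\psi(R^{-2}),
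\]
and Dynkin's formula gives \eqref{eq:reach}.
\end{proof}

\subsection{Stability and reduction of the dimension}

For convex open sets, we write $D_m\to D$ if every compact subset of $D$ lies in $D_m$, and every compact subset of $\R^n\setminus\overline D$ lies in $D_m^c$, for all large $m$.

\begin{lemma}\label{lem:stability}
Let $\phi_m$ and $\phi_\infty$ be unbounded Bernstein functions with $\phi_m\to\phi_\infty$ pointwise on $[0,\infty)$. Let $D_m\to D$ be convex open sets contained in a fixed slab. Let $f_m$ be uniformly bounded continuous functions converging locally uniformly to $f$. Then the corresponding functions \eqref{eq:green} converge at every point of $D$.
\end{lemma}

\begin{proof}
Convergence of the exponents implies weak convergence of the processes in the Skorokhod topology \cite[Chapter~VII]{JS}. We may therefore assume that $X^m\to X$ almost surely.

By quasi-left-continuity, the exit times of $X$ from an exhaustion of $D$ increase to $\tau_D$. Thus, almost surely, $X([0,t])$ is relatively compact in $D$ for each $t<\tau_D$. It follows that $\liminf\tau_{D_m}(X^m)\ge\tau_D(X)$.

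Since $\phi_\infty$ is unbounded, $\PP_0(X_t\cdot\nu>0)=1/2$ for all $t>0$ and $\nu\ne0$. By Blumenthal's law, the process started on $\partial D$ immediately crosses a supporting hyperplane. Hence $\tau_{\overline D}=\tau_D$ almost surely, and $\limsup\tau_{D_m}(X^m)\le\tau_D(X)$.

The time integrals in \eqref{eq:green} therefore converge almost surely. They are uniformly integrable by \eqref{eq:slab} and \eqref{eq:second-moment}.
\end{proof}

A function is called quasiconcave if its superlevel sets are convex. In what follows, the forcing $f$ is a positive function of $x_1$. Only its values on a compact interval are used at any one time, so we may regard it as bounded.

\begin{lemma}\label{lem:lifting}
Let $D\subset\R^n$ be a bounded convex domain, and put $\widehat D=\{(x,s):s>0,\ x\in sD\}$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item If $u_\Omega^{1/\alpha}$ is concave for every bounded convex domain $\Omega\subset\R^{n+1}$, then $(x,s)\mapsto u_{sD}(x)^{1/\alpha}$ is concave in $\widehat D$, and $u_D\le U_D$.
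\item If $D\subset\{x_1>0\}$, and $u_\Omega^f$ is quasiconcave for every bounded convex domain $\Omega\subset\R^{n+1}\cap\{x_1>0\}$, then $(x,s)\mapsto u^f_{sD}(x)$ is quasiconcave in $\widehat D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S,R>0$, the set $\Omega_R=\{(x,Rs):0<s<S,\ x\in sD\}$ is a bounded convex domain. For $0<s<S$, we have $\Omega_R-(0,Rs)\to sD\times\R$ as $R\to\infty$. The first $n$ coordinates of the process in $\R^{n+1}$ form the process in $\R^n$. Lemma~\ref{lem:stability} thus gives $u^f_{\Omega_R}(x,Rs)\to u^f_{sD}(x)$. Concavity and quasiconcavity pass to pointwise limits, and $S$ is arbitrary.

In case (i), the function $s\mapsto u_{sD}(sx)^{1/\alpha}$ is positive and concave on $(0,\infty)$. Hence $s^{-\alpha}u_{sD}(sx)$ is nonincreasing. By \eqref{eq:rescaled} and Lemma~\ref{lem:stability}, its limit at $s=0$ is $U_D(x)$.
\end{proof}

\section{The condition on the L\'evy densities}

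Let $\alpha<2$. Then $\mathfrak b=0$ and $\mu\ne0$, so
\[
 h_n(r)=\frac{j_n(r)}{c_{n,\alpha}r^{-n-\alpha}}
\]
is smooth and positive. We say that $\phi$ satisfies $(\mathrm H_n)$ if
\begin{equation}\label{eq:Hn}
 h_n\le1,
 \qquad
 rh_n'\le h_n(1-h_n),
 \qquad
 \kappa\ge c_{n,\alpha}\int_{\R^n}\frac{1-h_n(|z|)}{|z|^{n+\alpha}}\dd z.
\end{equation}
The middle inequality says that $r(1/h_n-1)$ is nondecreasing. If $E>0$ solves $rE'=h_nE$, then
\begin{equation}\label{eq:Esecond}
 r^2E''=E\,\bigl(rh_n'-h_n(1-h_n)\bigr).
\end{equation}
So the middle inequality is also equivalent to the concavity of $E$.

\begin{lemma}\label{lem:equivalence}
Condition \textnormal{(c)} of Theorem~\ref{thm:main} holds if and only if $(\mathrm H_n)$ holds for every $n\ge2$. In that case $(\mathrm H_1)$ holds as well.
\end{lemma}

\begin{proof}
Put $\nu=(n+\alpha)/2$ and $p_n(y)=(\nu y)^\nu e^{-\nu y}/\Gamma(\nu)$. Then $p_n(y)\dd y/y$ is the law of a random variable $Y_n$ that tends to $1$ in probability. Moreover, $\EE Y_n=1$, and $\EE Y_n^{-1}\le2$ for $n\ge4$. Let $\mathfrak m$ be the multiple of $t^{\alpha/2}\mu(\mathrm dt)$ that equals $\mathrm dt/t$ when $\mu=\mu_\alpha$. By \eqref{eq:levy},
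\begin{equation}\label{eq:mixture}
 \eta_n(s):=h_n\bigl(2\sqrt{\nu s}\bigr)=\int_0^\infty p_n(s/t)\,\mathfrak m(\mathrm dt).
\end{equation}
If $\mu=\eta\mu_\alpha$ with $\eta\le1$, then $\eta_n(s)=\EE\,\eta(s/Y_n)$. In that case the integrals in \eqref{eq:condition} and \eqref{eq:Hn} coincide, by Tonelli's theorem.

Assume (c). The monotonicity in \eqref{eq:condition} is equivalent to
\[
 \eta(\rho^2t)\le F_\rho(\eta(t))\quad(t>0,\ \rho>1),
 \qquad
 F_\rho(y)=\frac{\rho y}{1+(\rho-1)y}.
\]
Each $F_\rho$ is concave on $[0,1]$. By Jensen's inequality, $\eta_n$ satisfies the same inequalities. Hence $(\mathrm H_n)$ holds for all $n\ge1$.

Conversely, assume $(\mathrm H_n)$ for all $n\ge2$. The functions $\sqrt s\,(1/\eta_n-1)$ are nonnegative and nondecreasing. By Helly's theorem, a subsequence of $\eta_n$ converges pointwise to a function $\eta$ with values in $[0,1]$ and with the monotonicity in \eqref{eq:condition}. For $g\in C_c(0,\infty)$, \eqref{eq:mixture} gives
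\[
 \int_0^\infty g(s)\eta_n(s)\frac{\mathrm ds}s=\int_0^\infty\EE\,g(tY_n)\,\mathfrak m(\mathrm dt).
\]
By Markov's inequality, $|\EE\,g(tY_n)|\le C\min\{t,1/t\}$ for $n\ge4$, and this bound is $\mathfrak m$-integrable. Passing to the limit gives $\mathfrak m=\eta\dd t/t$, that is, $\mu=\eta\mu_\alpha$. The bound on $\kappa$ follows from the last inequality in \eqref{eq:Hn}.
\end{proof}

\section{A logarithmic representation and concavity}\label{sec:concavity}

In this section and the next, $0<\alpha<2$ and $n\ge1$ are fixed, and $(\mathrm H_n)$ is assumed. We write $h=h_n$ and $c=c_{n,\alpha}$, and put
\[
 Q(z)=c\,\frac{1-h(|z|)}{|z|^{n+\alpha}}\ge0,
 \qquad
 \kappa_0=\kappa-\int_{\R^n}Q\dd z\ge0.
\]
The operator $\cL=-\phi(-\Delta)$ is then
\begin{equation}\label{eq:operator}
 \begin{aligned}
 \cL w(x)&=-(-\Delta)^{\alpha/2}w(x)-Q*w(x)-\kappa_0w(x)\\
 &=c\,\PV\!\int_{\R^n}\frac{h(|z|)w(x+z)-w(x)}{|z|^{n+\alpha}}\dd z-\kappa_0w(x).
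 \end{aligned}
\end{equation}
Since $h>0$, we have $\cL w_1(x)\ge\cL w_2(x)$ whenever $w_1\ge w_2$ with equality at $x$, provided both sides are defined. Set
\[
 \omega(r)=\int_0^r\frac{1-h(s)}s\dd s,
 \qquad
 E(r)=re^{-\omega(r)}.
\]
Then $rE'=hE$, so $E$ is increasing and concave. Moreover,
\begin{equation}\label{eq:small}
 \omega(r)=o(r^\alpha),
 \qquad
 1-h(r)=o(r^\alpha)
 \qquad(r\downarrow0).
\end{equation}
The first relation follows from $Q\in L^1$. For the second, the monotonicity of $r(1/h-1)$ gives $1-h(s)\ge\frac12(1-h(r))$ for $r\le s\le2r$, so that $1-h(r)\le C\omega(2r)$.

\subsection{Regularity and boundary behavior}

\begin{lemma}\label{lem:regularity}
Let $D$ be a bounded convex domain, and put $v=u_D^{1/\alpha}$ and $d(x)=\dist(x,D^c)$. Then $u_D\in C^\infty(D)$, $\cL u_D=-1$ pointwise in $D$, and $0<v\le Cd^{1/2}$ in $D$. If $B\subset D$ is a sufficiently small ball, then $v\ge c_B\dist(\cdot,B^c)^{1/2}$ for some $c_B>0$.
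\end{lemma}

\begin{proof}
By \eqref{eq:operator}, the bounded function $u=u_D\ge0$ is a weak solution of
\begin{equation}\label{eq:perturbed}
 (-\Delta)^{\alpha/2}u=1-\kappa_0u-Q*u\quad\text{in }D.
\end{equation}
The kernel $Q$ is integrable and smooth away from the origin. Hence $Q*u$ is locally as regular in $D$ as $u$ is, on the H\"older scale. The interior H\"older and Schauder estimates for the fractional Laplacian \cite[Section~2]{RosOtonSerra} can therefore be iterated, and they give $u\in C^\infty(D)$.

The right side of \eqref{eq:perturbed} is at most $1$, so $u\le U_D$. The torsion function of a ball is a constant multiple of $(r^2-|x-x_0|^2)_+^{\alpha/2}$ \cite{Getoor}. Enclose $D$ in a slab, one face of which supports $D$ at a boundary point nearest to $x$. The one-dimensional formula then gives $U_D(x)\le Cd(x)^{\alpha/2}$.

Finally, if $B$ is so small that $\kappa\sup U_B\le1/2$, then \eqref{eq:perturbed} on $B$ gives $u_B\ge\frac12U_B$. Since $u_D\ge u_B$, the lower bound and the positivity follow.
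\end{proof}

\subsection{The representation formula}

A \emph{concave profile} on a bounded convex domain $D$ is a continuous function $V$ on $\R^n$ that is positive and concave in $D$ and vanishes outside $D$. A point $x\in D$ is \emph{regular} for $V$ if $V(x+z)=V(x)+p\cdot z+O(|z|^2)$ for some $p\in\R^n$. At a regular point, the principal value defining $\cL(V^\alpha)(x)$ exists.

For $x\in D$ and $\theta\in\Sn^{n-1}$, the quotient $V(x+r\theta)/r$ decreases strictly from $\infty$ to $0$ as $x+r\theta$ moves from $x$ to $\partial D$. For $k>0$, let $R=R(x,\theta,k)$ be the unique positive solution of
\begin{equation}\label{eq:R}
 V(x+R\theta)=kR.
\end{equation}
The set $\{(x,r):x\in D,\ r\ge0,\ V(x+r\theta)\ge kr\}$ is convex. Hence $R$ is concave in $x$, and so is $E(R)$.

\begin{proposition}\label{prop:representation}
If $V$ is a concave profile and $x$ is a regular point, then
\begin{equation}\label{eq:representation}
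 \cL(V^\alpha)(x)=c\alpha\lim_{M\to\infty}\int_0^M\!\!\int_{\Sn^{n-1}}k^{\alpha-1}\log\frac{kE(R(x,\theta,k))}{V(x)}\dd\theta\dd k-\kappa_0V(x)^\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\theta$, and write $g(r)=V(x+r\theta)$, $g_0=V(x)$ and $R(k)=R(x,\theta,k)$. All error terms below are uniform in $\theta$. For small $\eps>0$, put $M=g_0/\eps$ and $M'=g(\eps)/\eps=M+O(1)$. Since $(\log E)'=h/r$, the layer-cake formula gives
\[
 \int_\eps^\infty\Bigl(\frac{g(r)}r\Bigr)^\alpha\frac{h(r)}r\dd r
 =\int_0^{M'}\alpha k^{\alpha-1}\log\frac{E(R(k))}{E(\eps)}\dd k.
\]
For $k$ between $M$ and $M'$ we have $R(k)=\eps(1+O(\eps))$, so the logarithm is $O(\eps)$. Replacing $M'$ by $M$ therefore costs $O(\eps^{2-\alpha})$. Replacing $E(\eps)$ by $\eps$ costs $M^\alpha\omega(\eps)$, which is $o(1)$ by \eqref{eq:small}. On the other hand,
\[
 \int_\eps^\infty\frac{g_0^\alpha}{r^{1+\alpha}}\dd r
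 =\frac{M^\alpha}\alpha
 =\int_0^M\alpha k^{\alpha-1}\log\frac{g_0}{k\eps}\dd k.
\]
Subtracting, we obtain
\[
 \int_\eps^\infty\frac{h(r)g(r)^\alpha-g_0^\alpha}{r^{1+\alpha}}\dd r
 =\int_0^M\alpha k^{\alpha-1}\log\frac{kE(R(k))}{g_0}\dd k+o(1).
\]
Integrate in $\theta$ and let $\eps\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:jensen}
Let $V$ be a concave profile, and let $x=\sum\lambda_ix_i$ be a finite convex combination with $V(x)=\sum\lambda_iV(x_i)$. If $x$ and all $x_i$ are regular, then
\[
 V(x)\,\cL(V^\alpha)(x)\ge\sum_i\lambda_iV(x_i)\,\cL(V^\alpha)(x_i).
\]
\end{corollary}

\begin{proof}
The function $(a,b)\mapsto a\log(kb/a)$ is concave on $(0,\infty)^2$ and increasing in $b$. Also $E(R(x,\theta,k))\ge\sum\lambda_iE(R(x_i,\theta,k))$. After multiplication by $V$, the asserted inequality therefore holds for the integrand of \eqref{eq:representation} at each $(\theta,k)$. It holds for the last term because $a\mapsto-\kappa_0a^{1+\alpha}$ is concave.
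\end{proof}

\subsection{Comparison with the concave envelope}

\begin{proposition}\label{prop:concavity}
Under $(\mathrm H_n)$, the function $v=u_D^{1/\alpha}$ is concave in every bounded convex domain $D\subset\R^n$.
\end{proposition}

\begin{proof}
For small $\delta>0$, put $D'=\{d>2\delta\}+B_\delta$. This is a convex domain with $D'\Subset D$, and each of its boundary points is touched by an interior ball. Let $v'=u_{D'}^{1/\alpha}$, and let $V$ be the least concave majorant of $v'$ on $\overline{D'}$, extended by zero. The upper bound in Lemma~\ref{lem:regularity} is itself concave, so $V$ is a concave profile on $D'$.

Since $v>0$ on $\overline{D'}$, the ratio $V/v$ attains its maximum $\Lambda>0$ at some $x\in D'$. By Carath\'eodory's theorem,
\[
 x=\sum_i\lambda_ix_i,
 \qquad
 V(x)=\sum_i\lambda_iv'(x_i),
 \qquad
 x_i\in\overline{D'},\quad\lambda_i>0,\quad\sum_i\lambda_i=1.
\]
Let $\ell$ be an affine function supporting $V$ at $x$. Then $v'\le V\le\ell$ on $\overline{D'}$, with equality throughout at each $x_i$. An affine function cannot touch $v'$ from above at a boundary point, because of the square-root lower bound in Lemma~\ref{lem:regularity}. Hence $x_i\in D'$.

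The points $x_i$ are regular for $V$, since $v'$ is smooth and $v'\le V\le\ell$. The point $x$ is regular because, for small $z$,
\[
 \ell(x+z)\ge V(x+z)\ge\sum_i\lambda_iv'(x_i+z)\ge\ell(x+z)-C|z|^2.
\]
The function $\Lambda^\alpha u_D$ touches $V^\alpha$ from above at $x$, and $V^\alpha$ touches $u_{D'}$ from above at each $x_i$. Corollary~\ref{cor:jensen} gives
\[
 -\Lambda^\alpha V(x)\ge V(x)\,\cL(V^\alpha)(x)
 \ge\sum_i\lambda_iV(x_i)\,\cL(V^\alpha)(x_i)\ge-V(x).
\]
Thus $\Lambda\le1$, and $v'\le V\le v$. As $\delta\downarrow0$, we have $D'\to D$, so $v'\to v$ by Lemma~\ref{lem:stability}. Hence $v$ is a pointwise limit of concave functions.
\end{proof}

\section{Nondegeneracy of the Hessian}

\begin{proposition}\label{prop:strict}
Under $(\mathrm H_n)$, the function $v=u_D^{1/\alpha}$ satisfies $D^2v<0$ in every bounded convex domain $D\subset\R^n$.
\end{proposition}

\begin{proof}
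By Section~\ref{sec:concavity}, $v$ is a concave profile that is smooth in $D$. Suppose that $v_{ee}(x_0)=0$ for some $x_0\in D$ and some unit vector $e$. Define $R$ by \eqref{eq:R} with $V=v$. At the point $y=x+R\theta$, concavity gives $k-\theta\cdot\nabla v(y)\ge v(x)/R>0$. Hence $R$ is smooth in $(x,\theta,k)$.

Multiply \eqref{eq:representation} by $v(x)$ and use $\cL u_D=-1$. For each $M>0$ this gives
\begin{equation}\label{eq:split}
 -v+\kappa_0v^{1+\alpha}=c\alpha\,v\,(G_M+H_M),
\end{equation}
where $G_M$ and $H_M$ are the contributions of $k<M$ and $k>M$ to the limit of integrals in \eqref{eq:representation}. The second derivative of the left side at $x_0$ in the direction $e$ equals $\kappa_0\alpha(1+\alpha)v^{\alpha-1}v_e^2$, which is nonnegative. We show that the second derivative of the right side is negative for large $M$.

\smallskip
\noindent\emph{Step 1: $H_M\to0$ in $C^2$ near $x_0$.}
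Split the logarithm as
\[
 \log\frac{kE(R)}{v(x)}=\log\frac{v(x+R\theta)}{v(x)}-\omega(R).
\]
Put $\zeta=1/k$. The equation $R=\zeta v(x+R\theta)$ defines $R$ as a smooth function of $(x,\theta,\zeta)$ for $x$ near $x_0$ and $\zeta$ near $0$. Therefore
\[
 \log\frac{v(x+R\theta)}{v(x)}=\zeta\,\theta\cdot\nabla v(x)+\zeta^2\,\Xi(x,\theta,\zeta)
\]
with $\Xi$ smooth. The first term has mean zero in $\theta$. The second contributes $O(M^{\alpha-2})$ to the $C^2$ norm of $H_M$.

For the remaining part, write $R_M=R(x,\theta,M)$. Fubini's theorem gives
\[
 \alpha\int_M^\infty k^{\alpha-1}\omega(R)\dd k
 =\int_0^{R_M}\frac{1-h(r)}r\Bigl(\frac{u_D(x+r\theta)}{r^\alpha}-M^\alpha\Bigr)\dd r.
\]
The last bracket vanishes at $r=R_M$, and $|\nabla_xR_M|\le CR_M$. Hence the $C^2$ norm in $x$ of this expression is at most a constant times the supremum of
\[
 \int_0^{R_M}\frac{1-h(r)}{r^{1+\alpha}}\dd r+\frac{1-h(R_M)}{R_M^\alpha}.
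\]
This tends to zero uniformly in $\theta$, by $Q\in L^1$ and \eqref{eq:small}. In particular, \eqref{eq:split} shows that $G_M$ is $C^2$ near $x_0$ for large $M$.

\smallskip
\noindent\emph{Step 2: $(vG_M)_{ee}(x_0)\le-\delta_0<0$ for all large $M$.}
Put $\ell(t)=v(x_0)+tv_e(x_0)$, so that $v(x_0+te)=\ell(t)+O(|t|^3)$. Let
\[
 \Phi_{\theta,k}(t)=\ell(t)\log\frac{kE(R(x_0+te,\theta,k))}{\ell(t)}.
\]
For $k<M$ and small $t$, the quantity $E(R)$ lies between two positive constants. Hence
\[
 (vG_M)(x_0+te)=\int_0^M\!\!\int_{\Sn^{n-1}}k^{\alpha-1}\Phi_{\theta,k}(t)\dd\theta\dd k+O_M(|t|^3).
\]
Each $\Phi_{\theta,k}$ is concave, as in Corollary~\ref{cor:jensen}. Differentiating twice and using $E''\le0$, we find
\[
 \Phi_{\theta,k}''(0)\le v(x_0)\frac{h(R)}R\,R_{ee}\le0.
\]
Fatou's lemma, applied to second differences, now yields
\begin{equation}\label{eq:fatou}
 (vG_M)_{ee}(x_0)\le v(x_0)\int_0^M\!\!\int_{\Sn^{n-1}}k^{\alpha-1}\frac{h(R)}R\,R_{ee}\dd\theta\dd k.
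\end{equation}
It remains to find one pair $(\theta,k)$ with $R_{ee}<0$. Differentiating \eqref{eq:R} gives, with $y=x_0+R\theta$,
\[
 R_e=\frac{v_e(y)}{k-\theta\cdot\nabla v(y)},
 \qquad
 R_{ee}=\frac{D^2v(y)[e+R_e\theta,\,e+R_e\theta]}{k-\theta\cdot\nabla v(y)}.
\]
The function $v$ vanishes at both ends of the chord of $D$ through $x_0$ in the direction $e$. So $v_{ee}(y)<0$ at some point $y\ne x_0$ of this chord. For the corresponding $\theta=\pm e$ and $k$, we have $e+R_e\theta=ke/(k-\theta\cdot\nabla v(y))\ne0$. Thus $R_{ee}<0$ there and, by continuity, on a neighborhood. The integrand in \eqref{eq:fatou} is nonpositive everywhere, so the claim follows.

Steps 1 and 2 contradict \eqref{eq:split}.
\end{proof}

\section{Asymptotics at the vertex of a thin cone}

We now assume only \eqref{eq:order}, with $0<\alpha\le2$ and $n\ge2$. Let $f$ be positive and continuous on $[0,\infty)$, with $f(0)=1$. Write $x=(x_1,x')$, and set
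\[
 K_\eps(L)=\{x\in\R^n:0<x_1<L,\ |x'|<\eps x_1\}=L\,K_\eps(1).
\]
Let $u_{\eps,L}$ be the function \eqref{eq:green} for $K_\eps(L)$ and the forcing $f(x_1)$. Let $\tau_r$ be the exit time from $K_\eps(r)$, and put $T_r(x)=\EE_x\tau_r$.

Fix an upper bound for all the lengths that occur. By Lemma~\ref{lem:exit} and \eqref{eq:order}, for all small $\eps$,
\begin{equation}\label{eq:cone-basic}
 T_r\le C(\eps r)^\alpha,
 \qquad
 \PP_x(X_{\tau_r}\cdot e_1\ge R)\le CR^{-\alpha}T_r(x)
 \quad\bigl(x\in K_\eps(r/2),\ R\ge r\bigr).
\end{equation}
For $r\le L$ and $x\in K_\eps(r)$, the strong Markov property gives
\begin{equation}\label{eq:markov}
 u_{\eps,L}(x)=\EE_x\int_0^{\tau_r}e^{-\kappa t}f(X_t\cdot e_1)\dd t
 +\EE_x\bigl[e^{-\kappa\tau_r}u_{\eps,L}(X_{\tau_r})\bigr].
\end{equation}
If the exit point $X_{\tau_r}$ lies in the infinite cone, then $X_{\tau_r}\cdot e_1\ge r$.

\begin{lemma}\label{lem:decay}
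For fixed $L$ and all small $\eps$, one has $u_{\eps,L}(x)\le Cx_1^{\alpha/2}$ in $K_\eps(L)$.
\end{lemma}

\begin{proof}
Let $S(r)$ be the supremum of $u_{\eps,L}$ over $K_\eps(r)$. In \eqref{eq:markov}, decompose the last term dyadically according to $X_{\tau_r}\cdot e_1$. By \eqref{eq:cone-basic},
\[
 S(r/2)\le Cr^\alpha+C\eps^\alpha\sum_{m\ge0}2^{-m\alpha}S(2^{m+1}r)
 \qquad(r\le L).
\]
For $\rho>0$, the finite quantity $A_\rho=\sup_{r\ge\rho}r^{-\alpha/2}S(r)$ therefore satisfies $A_\rho\le C+C\eps^\alpha A_\rho$, with $C$ independent of $\rho$. Absorb the last term and let $\rho\downarrow0$.
\end{proof}

Let $B'$ be the unit ball of $\R^{n-1}$, and define
\[
 \sigma_\eps=\eps^{n-1+\alpha}\int_{B'}U_{B'}\dd y',
 \qquad
 J(r)=r^{n-1+\alpha}j_n(r)f(r).
\]

\begin{proposition}\label{prop:ratio}
Given $L,L'>0$ and $\delta>0$, there are $\rho,\eps_0>0$ such that
\begin{equation}\label{eq:ratio}
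 \biggl|\log\frac{u_{\eps,L'}(x)}{u_{\eps,L}(x)}-\sigma_\eps\int_L^{L'}J(r)\dd r\biggr|\le\delta\sigma_\eps
 \qquad\bigl(0<\eps<\eps_0,\ x\in K_\eps(\rho)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $L<L'$. Put $w=u_{\eps,L'}-u_{\eps,L}$. Then $0\le w\le C\eps^\alpha$, and $w=0$ outside $K_\eps(L')$. In particular, $\int w\le C\sigma_\eps$.

\smallskip
\noindent\emph{Step 1: the profile away from the vertex.}
Fix $0<s<L$, and magnify about $se_1$ by the factor $1/(\eps s)$. The magnified cones converge to $\R\times B'$ and remain in a fixed slab. By \eqref{eq:rescaled} and Lemma~\ref{lem:stability},
\[
 \eps^{-\alpha}u_{\eps,L}(s,\eps sy')\longrightarrow s^\alpha f(s)\,U_{B'}(y')
 \qquad(y'\in B').
\]
The same holds for $L'$. Hence $\eps^{-\alpha}w(s,\eps sy')$ converges boundedly, for almost every $(s,y')$, to $s^\alpha f(s)U_{B'}(y')\mathbf 1_{(L,L')}(s)$.

For $0<r\le L/2$ and $z\in K_\eps(r)$, set
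\[
 \Psi_r(z)=\int_{\{y_1\ge2r\}}w(y)\,j_n(|y-z|)\dd y.
\]
The function $j_n$ is bounded and uniformly continuous on $[r,\infty)$. So, for fixed $r$,
\begin{equation}\label{eq:Psi}
 \sup_{z\in K_\eps(r)}\biggl|\frac{\Psi_r(z)}{\sigma_\eps}-\int_L^{L'}s^{n-1+\alpha}f(s)\,j_n(s-z_1)\dd s\biggr|\longrightarrow0
 \qquad(\eps\downarrow0).
\end{equation}

\smallskip
\noindent\emph{Step 2: the difference is negligible near the vertex.}
Let $S(r)$ now denote the supremum of $w$ over $K_\eps(r)$. By \eqref{eq:markov}, $w(x)=\EE_x[e^{-\kappa\tau_r}w(X_{\tau_r})]$. On the event $X_{\tau_r}\cdot e_1\ge2r$ we use the Ikeda--Watanabe formula \cite{IW}, and on its complement we use \eqref{eq:cone-basic}. For $x\in K_\eps(r/2)$ this gives
\begin{equation}\label{eq:w}
 0\le w(x)-\EE_x\int_0^{\tau_r}e^{-\kappa t}\Psi_r(X_t)\dd t\le C_rS(2r)\,T_r(x).
\end{equation}
Since $\Psi_r\le C_r\sigma_\eps$, it follows that $S(r/2)\le C_r\eps^\alpha(\sigma_\eps+S(2r))$. Starting from $S(L)\le C\eps^\alpha$ and iterating, we obtain
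\[
 S(4^{-m}L)\le C_m\bigl(\eps^\alpha\sigma_\eps+\eps^{(m+1)\alpha}\bigr).
\]
Fix $m$ with $m\alpha>n-1$, and put $r_0=4^{-m}L$. Then $S(r_0)=o(\sigma_\eps)$.

\smallskip
\noindent\emph{Step 3: the ratio.}
Fix $r\le r_0/2$, and let $x\in K_\eps(r/2)$. By \eqref{eq:second-moment},
\[
 \EE_x\int_0^{\tau_r}e^{-\kappa t}\dd t=(1+O(\eps^\alpha))\,T_r(x).
\]
By \eqref{eq:cone-basic}, the last term of \eqref{eq:markov} is at most $C_r\eps^\alpha T_r(x)$. By Step~2, the right side of \eqref{eq:w} is $o(\sigma_\eps)T_r(x)$. Together with \eqref{eq:Psi}, and with the continuity of $f$ and $j_n$, these estimates give
\[
 \lim_{r\downarrow0}\ \limsup_{\eps\downarrow0}\ \sup_{x\in K_\eps(r/2)}
 \biggl|\frac{w(x)}{\sigma_\eps u_{\eps,L}(x)}-\int_L^{L'}J(s)\dd s\biggr|=0.
\]
Since $\sigma_\eps\to0$, this implies \eqref{eq:ratio}.
\end{proof}

\section{Necessity and proof of the classification}

\begin{proposition}\label{prop:necessity}
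Let $n\ge2$, and suppose that $u_\Omega^{1/\alpha}$ is concave in every bounded convex domain $\Omega\subset\R^{n+1}$. If $\alpha<2$, then $\phi$ satisfies $(\mathrm H_n)$. If $\alpha=2$, then $\mu=0$.
\end{proposition}

\begin{proof}
Take $f\equiv1$ and write $c=c_{n,\alpha}$. By Lemma~\ref{lem:lifting}, the function $(x,L)\mapsto u_{\eps,L}(x)^{1/\alpha}$ is concave for each $\eps$, and $u_D\le U_D$ for all bounded convex domains $D\subset\R^n$. Fix $0<L_0<L_1$ and $a_0,a_1>0$ with $a_0+a_1=2$, and put
\[
 L=\tfrac12(L_0+L_1),
 \qquad
 p_i=\tfrac12a_i,
 \qquad
 I_i=\int_L^{L_i}J(r)\dd r.
\]
We first prove
\begin{equation}\label{eq:key}
 p_0I_0+p_1I_1\le c\,(p_0\log a_0+p_1\log a_1).
\end{equation}
Let $\delta>0$. Fix $\eps$ and $\rho<L$ so small that \eqref{eq:ratio} holds for the pairs $(L,L_0)$ and $(L,L_1)$, and also for the pure power and the pair $(L,2L)$. Write $\sigma=\sigma_\eps$ and $F(s)=\log u_{\eps,L}(e^se_1)$.

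\smallskip
\noindent\emph{Step 1: the decay exponent at the vertex.}
The function $t\mapsto u_{\eps,L}(te_1)^{1/\alpha}$ is positive and concave on $(0,L)$. Hence $F$ is Lipschitz on $(-\infty,\log(L/2)]$, and $F(s)\ge\alpha s-C$ there.

For the pure power, $J(r)=c/r$ and $U_{K_\eps(2L)}(x)=2^\alpha U_{K_\eps(L)}(x/2)$. So \eqref{eq:ratio} gives
\[
 \log U_{K_\eps(L)}(te_1/2)\le\log U_{K_\eps(L)}(te_1)-\alpha\log2+\sigma(c\log2+\delta)
 \qquad(0<t<\rho).
\]
Iterate this inequality and use $u_{\eps,L}\le U_{K_\eps(L)}$. We find a sequence $s_m\to-\infty$ such that
\begin{equation}\label{eq:beta}
 \frac{F(s_m)}{s_m}\longrightarrow\beta,
 \qquad
 0\le\alpha-\beta\le\sigma(c+2\delta).
\end{equation}

\smallskip
\noindent\emph{Step 2: averaging over scales.}
Joint concavity gives, for small $t$,
\[
 u_{\eps,L}(te_1)^{1/\alpha}\ge\sum_{i=0}^1p_i\,\frac{u_{\eps,L_i}(a_ite_1)^{1/\alpha}}{a_i}.
\]
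Take logarithms, use the concavity of the logarithm, and apply \eqref{eq:ratio}. For all $s$ below some $\bar s$,
\[
 0\ge\sum_{i=0}^1p_i\bigl[F(s+\log a_i)-F(s)-\alpha\log a_i+\sigma(I_i-\delta)\bigr].
\]
Since $F$ is Lipschitz,
\[
 \int_{s_m}^{\bar s}\bigl[F(s+\log a_i)-F(s)\bigr]\dd s=-F(s_m)\log a_i+O(1).
\]
Averaging over $[s_m,\bar s]$ and letting $m\to\infty$, we obtain
\[
 \sigma\sum_ip_i(I_i-\delta)\le(\alpha-\beta)\sum_ip_i\log a_i.
\]
The last sum is nonnegative, because $a\log a$ is convex. Insert \eqref{eq:beta}, divide by $\sigma$, and let $\delta\downarrow0$. This proves \eqref{eq:key}.

\smallskip
\noindent\emph{Step 3: the L\'evy density.}
Suppose that $\alpha=2$, so that $c=0$. Letting $a_0\downarrow0$ in \eqref{eq:key} gives $I_1\le0$. Hence $j_n$ vanishes on $(L,L_1)$, and $\mu=0$.

Suppose now that $\alpha<2$. Then $J=ch_n/r$. Put $E(r)=\exp\int_1^rh_n(s)\dd s/s$, and choose
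\[
 a_i=\frac{2E(L_i)}{E(L_0)+E(L_1)}.
\]
Then \eqref{eq:key} becomes $E(L_0)+E(L_1)\le2E(L)$. Thus $E$ is concave, and \eqref{eq:Esecond} gives $rh_n'\le h_n(1-h_n)$. A positive concave function on $(0,\infty)$ satisfies $rE'\le E$, so $h_n\le1$.

\smallskip
\noindent\emph{Step 4: the killing rate.}
Let $\alpha<2$ and $Q(z)=c(1-h_n(|z|))|z|^{-n-\alpha}\ge0$. Then
\[
 |\xi|^\alpha-\phi(|\xi|^2)=\int_{\R^n}(1-\cos\xi\cdot z)\,Q(z)\dd z-\kappa\ge-\kappa.
\]
Suppose that $\kappa<\int Q\le\infty$. Apply the Riemann--Lebesgue lemma to $Q$ with a small ball about the origin removed. It shows that the left side has a positive lower limit as $|\xi|\to\infty$.

By scaling, the probability measures proportional to $|\widehat{U_{B_s}}|^2\dd\xi$ escape to infinity as $s\downarrow0$. Hence, for small $s$,
\[
 \cE_\phi(U_{B_s})<\int|\xi|^\alpha|\widehat{U_{B_s}}|^2\dd\xi=\int U_{B_s}\dd x.
\]
By \eqref{eq:variational}, this gives $\int u_{B_s}>\int U_{B_s}$, contradicting $u_{B_s}\le U_{B_s}$. So $\kappa\ge\int Q$, and $(\mathrm H_n)$ holds.
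\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) holds, then Proposition~\ref{prop:necessity} gives $(\mathrm H_n)$ for all $n\ge2$, and Lemma~\ref{lem:equivalence} gives (c). If (c) holds, then $(\mathrm H_n)$ holds for all $n\ge1$, and (b) follows from Lemma~\ref{lem:regularity} and Proposition~\ref{prop:strict}. Clearly (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
For the pure power, concavity follows from Theorem~\ref{thm:main} if $\alpha<2$, and from \cite{Borell,Kennington} if $\alpha=2$. For the converse, apply Proposition~\ref{prop:necessity} with $n=N-1$. If $\alpha=2$, then $\mu=0$ and $\kappa=0$, so $\phi(\lambda)=\lambda$ by \eqref{eq:order}. If $\alpha<2$, then \eqref{eq:Hn} with $\kappa=0$ forces $h_n\equiv1$, so $\phi(|\xi|^2)=|\xi|^\alpha$.
\end{proof}

\section{Nonconvex superlevel sets}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
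Normalize $f(0)=1$, and suppose that no such domain exists. By Lemma~\ref{lem:lifting}, the function $(x,L)\mapsto u_{\eps,L}(x)$ is quasiconcave for every $\eps$.

By hypothesis, the primitive of $J$ is not concave. So there are $L_0<L_1$, with midpoint $L$, and $\delta>0$ such that the numbers
\[
 b_i=\int_L^{L_i}J(r)\dd r-\delta
\]
satisfy $b_0+b_1>0$. Choose $\Lambda>0$ so small that
\[
 \gamma:=\tfrac12\bigl(e^{-\Lambda b_0}+e^{-\Lambda b_1}\bigr)<1.
\]
Fix $\eps$ and $\rho<L_0$ so small that Lemma~\ref{lem:decay} applies, that \eqref{eq:ratio} holds for the pairs $(L,L_i)$, and that $\sigma=\sigma_\eps<\Lambda\alpha/2$.

The function $y(t)=u_{\eps,L}(te_1)$ is positive and continuous on $(0,L)$, and tends to $0$ as $t\downarrow0$. For all sufficiently negative $s$, define
\[
 t(s)=\min\{t>0:y(t)\ge e^s\}.
\]
Then $t(s)\to0$ as $s\to-\infty$. Put $b=\max|b_i|$, and choose $\bar s$ so that $t(s)<\rho$ for $s\le\bar s+\sigma b$.

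Let $s\le\bar s$ and $t_i=t(s-\sigma b_i)$. By \eqref{eq:ratio}, $u_{\eps,L_i}(t_ie_1)\ge e^s$ for $i=0,1$. Quasiconcavity gives $y((t_0+t_1)/2)\ge e^s$, and therefore
\begin{equation}\label{eq:submean}
 t(s)\le\tfrac12\bigl(t(s-\sigma b_0)+t(s-\sigma b_1)\bigr)
 \qquad(s\le\bar s).
\end{equation}
Let $g(s)=Ae^{\Lambda s/\sigma}$, with $A$ so large that $t\le g$ on $[\bar s,\bar s+\sigma b]$. We claim that $t\le g$ on $(-\infty,\bar s]$.

Otherwise $M=\sup_{s\le\bar s}(t-g)$ is positive. Since $t(s)\to0$ as $s\to-\infty$, $M$ is also the supremum over some bounded interval $[s_1,\bar s]$. On that interval, \eqref{eq:submean} gives
\[
 t(s)-g(s)\le M-(1-\gamma)g(s)\le M-(1-\gamma)g(s_1).
\]
This contradicts the definition of $M$ and proves the claim. It follows that
\[
 y(t(s))\ge e^s\ge\bigl(t(s)/A\bigr)^{\sigma/\Lambda}.
\]
Since $\sigma/\Lambda<\alpha/2$ and $t(s)\to0$, this contradicts Lemma~\ref{lem:decay}.
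\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
Take $n=N-1$. In case (i), take $f\equiv1$. Then
\[
 r^{n-1+\alpha}j_n(r)=c_{n,\alpha}r^{-1}+c_{n,\alpha'}r^{\alpha-\alpha'-1}.
\]
In case (ii), take $f(r)=(1+r)^{1/q}$ and $F(x)=f(x_1)$. Then
\[
 r^{n-1+\alpha}j_n(r)f(r)=c_{n,\alpha}r^{-1}(1+r)^{1/q}.
\]
Both functions tend to infinity with $r$, so Theorem~\ref{thm:level} applies.
\end{proof}

\end{document}
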